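# The log-gamma polymer in a weak magnetic field: the 4/5 law

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a weak magnetic field $B$ lowers the free energy of the log-gamma polymer by $B^{4/5}$, up to logarithmic factors, for every shape parameter and every slope. This exponent was predicted by Gangopadhyay, Galitski and Müller, and by Ioffe and Spivak, for the magnetoresistance of strongly disordered insulators. The theorem also covers random fluxes and dilute vortices. We show in addition that the GUE Tracy–Widom limit for a polymer of size $M$ survives in fields up to $M^{-5/6-\epsilon}$, and we determine the effect of the field on the smallest eigenvalue of the Kotowski–Virág honeycomb operator. The proofs rest on estimates for two replicas of the polymer which hold uniformly in the initial condition.

## 1. Introduction and main results

### 1.1. The log-gamma polymer in a magnetic field

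In a strongly disordered insulator, the amplitude for tunnelling between two distant sites is modelled by a sum over directed paths with random weights [NSS]. When the weights are positive, as they are for bosons, this sum is a polymer partition function. A magnetic field gives each path a phase, and the resulting interference changes the rate at which the amplitude decays. We find the order of this change for Seppäläinen's log-gamma polymer [Se].

**Definition 1.1.** Fix $\theta>0$. Let $w_{i,j}$ be independent with the inverse-gamma density $\Gamma(\theta)^{-1}x^{-\theta-1}e^{-1/x}$ on $(0,\infty)$. Attach a *flux* to each unit square of $\mathbb Z^2$. The fluxes are independent copies of a real random variable $\phi$, independent of the weights. For an up-right path $\pi$ from $(1,1)$ to $(M,N)$, let $\Phi(\pi)$ be the total flux through the part of $[1,M]\times[1,N]$ above $\pi$. Put
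$$
Z^{M,N}_\phi=\sum_\pi e^{\mathsf i\Phi(\pi)}\prod_{(i,j)\in\pi}w_{i,j},\qquad q=\mathbb E e^{\mathsf i\phi},\qquad B=|1-q|,
$$
where $\mathsf i=\sqrt{-1}$. We call $B$ the *strength* of the field.

The main example is the uniform field $\phi\equiv b$. Then $\Phi(\pi)$ is $b$ times an area, and $B=2|\sin(b/2)|$.

Let $\Psi$ be the digamma function. For $p>0$ let $z_c$ maximize $p\Psi(z)+\Psi(\theta-z)$ over $(0,\theta)$, and set
$$
h_\theta(p)=p\Psi(z_c)+\Psi(\theta-z_c),\qquad \sigma_\theta(p)^3=-\tfrac12\big(p\Psi''(z_c)+\Psi''(\theta-z_c)\big).
$$
Without a field, $M^{-1}\log Z_0^{M,N}\to-h_\theta(p)$ as $N/M\to p$ [Se].

### 1.2. The 4/5 law

**Theorem 1.2.** *For every $\theta>0$ and every flux law there is a function $\Delta:(0,\infty)\to[0,\infty)$ such that, as $M\to\infty$ and $N/M\to p$,*
$$
M^{-1}\log|Z_\phi^{M,N}|\to-h_\theta(p)-\Delta(p)\quad\text{almost surely and in }L^1 .
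$$
*Given $\delta\in(0,1)$, there are $B_0,C>0$ depending only on $\theta,\delta$ such that, for $0<B\le B_0$ and $p\in[\delta,\delta^{-1}]$,*
$$
B^{4/5}\big(\log B^{-1}\big)^{-C}\le\Delta(p)\le B^{4/5}\big(\log B^{-1}\big)^{C}. \tag{1.1}
$$

Up to logarithms, a uniform field $b$ therefore costs $|b|^{4/5}$. Centered Gaussian fluxes of variance $b^2$ cost $|b|^{8/5}$. A density $\varrho$ of frustrated squares, where $\phi=\pi$ with probability $\varrho$ and $\phi=0$ otherwise, costs $\varrho^{4/5}$.

**Remark 1.3.** Treating the paths as random walks leads to the exponent $2/3$ [SE, NSS]. The exponent $4/5$ was obtained in [GGM, IS] from numerics and from the droplet theory of [FH, HF], on the assumption that the Kardar–Parisi–Zhang (KPZ) exponents persist in the field. It is analyzed in [GGM] in a hierarchical model into which these exponents are built. We know of no earlier proof for a lattice model. For polymers with complex weights on trees, see [DES, MM].

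**Remark 1.4.** The prediction in [GGM] is $\Delta\sim cB^{4/5}$. We prove the exponent, but we do not remove the logarithms. We also do not treat other weight distributions, or the weights of random sign that describe fermions.

### 1.3. GUE Tracy–Widom asymptotics

Define
$$
\mathcal F_\phi(M,N)=\frac{\log|Z_\phi^{M,N}|+Mh_\theta(N/M)}{M^{1/3}\sigma_\theta(N/M)} .
$$
Barraquand, Corwin and Dimitrov [BCD1, Theorem 1.2] proved that $\mathcal F_0(M,N)$ converges to the GUE Tracy–Widom law when $M\to\infty$ with $N/M\in[\delta,\delta^{-1}]$. We determine how large a field this result tolerates.

**Theorem 1.5.** *Let $\theta>0$, $\delta\in(0,1)$ and $\epsilon\in(0,1/4)$. Let $M\to\infty$ with $N/M\in[\delta,\delta^{-1}]$, and allow the flux law to depend on $M$.*

1. *If $B\le M^{-5/6-\epsilon}$, then $\mathbb P(\mathcal F_\phi(M,N)\le y)\to F_{\rm GUE}(y)$ for all $y\in\mathbb R$.*
2. *If $M^{-5/6+\epsilon}\le B\le B_0$, then $\mathbb E\,\mathcal F_\phi(M,N)\to-\infty$.*

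**Remark 1.6.** A region of length $M$ and width $M^{2/3}$ contains one flux quantum already at $B=M^{-5/3}$, so part (1) goes far beyond the range in which the phases are negligible. Part (2) shows that $5/6$ is sharp at the level of the mean. We make no claim about a limit law in that regime.

### 1.4. The honeycomb operator

On $\ell^2(\{1,\dots,N\}^2)$ let
$$
(T\psi)(u)=w_u^{-1}\psi(u)-e^{\mathsf iA_1(u)}\psi(u-e_1)-e^{\mathsf iA_2(u)}\psi(u-e_2),
$$
where $\psi$ is extended by zero and the edge phases $A_1,A_2$ have the given fluxes as their circulations. Then $\left(\begin{smallmatrix}0&T\\T^*&0\end{smallmatrix}\right)$ is, up to gauge, the random honeycomb operator of Kotowski and Virág [KV] in a magnetic field. Let $\lambda_N$ be its smallest positive eigenvalue. The zero-field case is studied in [KV, BCD2].

**Corollary 1.7.** *Almost surely $-N^{-1}\log\lambda_N\to\max\{0,\,-2\Psi(\theta/2)-\Delta(1)\}$, where $\Delta(1)$ satisfies (1.1).*

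### 1.5. Heuristic explanation for the exponents

The following argument from [GGM, IS] is not used in the proofs. Two independent samples of the polymer mostly coincide, but occasionally they separate and form a bubble. A bubble of length $L$ has width $L^{2/3}$ and area $L^{5/3}$. Its two sides compete only if their free energies, which fluctuate by $L^{1/3}$, differ by $O(1)$. Such bubbles should therefore occur at rate $L^{-1}\cdot L^{-1/3}$. Each costs $O(1)$ once $BL^{5/3}\approx1$, and this gives $\Delta\approx B^{4/5}$. The total loss $MB^{4/5}$ reaches $M^{1/3}$ at $B=M^{-5/6}$.

### 1.6. Outline

There are two obstacles to a proof. The field destroys both solvability and positivity, and a complex sum might cancel much more strongly than the count of bubbles suggests.

In Section 2 we show that forcing the path through $k$ vertices is unlikely to increase $|Z_\phi|$ by much more than $C^k$. This bounds the cancellation by the number of vertices needed to break up the interfering bubbles.

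In Section 3 we estimate the bubbles of the positive polymer, with stationary terminal data and an *arbitrary* initial profile. The uniformity in the initial profile lets us switch on the field one time block at a time, absorbing the non-solvable past into that profile.

Section 4 proves the results above. Appendix A proves two standard facts about the stationary polymer.

## 2. Complex partition functions

### 2.1. Coordinates and conventions

We use time $t=i+j-2$ and space $x=i-1$, so that paths have increments in $\{0,1\}$. Let $\phi(t,x)$ be the flux through the square with diagonal $(t,x-1),(t,x)$. Define $A$ by $A(t,0)=0$ and $A(t,x)-A(t,x-1)=\phi(t,x)$. For $u=(s,x)$ and $u'=(t,y)$ put
$$
Z_\phi(u,u')=\sum_{\pi:u\to u'}\ \prod_{s\le k<t}w(k,\pi_k)\,e^{\mathsf iA(k,\pi_k)},\qquad Z=Z_0 .
$$
From now on $\Phi(\pi)=\sum_kA(k,\pi_k)$. For paths with the same endpoints, $\Phi(\pi)-\Phi(\pi')$ is the signed flux between them. Hence $|Z_\phi^{M,N}|=w_{M,N}|Z_\phi(0,(M+N-2,M-1))|$, and the law of $|Z_\phi(u,u')|$ depends only on $u'-u$. Averaging over the fluxes gives
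$$
\mathbb E\,e^{\mathsf i(\Phi(\pi)-\Phi(\pi'))}=q^{a_+}\bar q^{\,a_-},\qquad a_\pm=\sum_k(\pi_k-\pi'_k)_\pm . \tag{2.1}
$$

For $\rho\in(0,\theta)$ let
$$
\ell_\rho(t,x)=-x\Psi(\rho)-(t-x)\Psi(\theta-\rho),\qquad v_\rho=\frac{\Psi'(\theta-\rho)}{\Psi'(\rho)+\Psi'(\theta-\rho)} .
$$
The map $\rho\mapsto v_\rho$ is a smooth bijection onto $(0,1)$ with positive derivative. The zero-field free energy $F_0(v)=\min_\rho\ell_\rho(1,v)$ is smooth, and the minimum is attained when $v_\rho=v$.

All slopes $v$ and parameters $\rho$ will range over compact sets determined by $\theta$ and $\delta$. Constants $c,C$ depend only on $\theta,\delta$ and, where it appears, $\epsilon$. We use the following lower tail bound, a consequence of [BSS, Section 3.3.1]: for large $t$ and $r\ge1$,
$$
\mathbb P\big(\log Z(0,(t,x))\le tF_0(x/t)-rt^{1/3}\big)\le Ce^{-cr}. \tag{2.2}
$$

Throughout, $n$ is a large integer and $\Lambda=(\log n)^2$. A quantity is *negligible* if it is $O(n^{-D})$ for every $D$. An event holds *with overwhelming probability* (w.o.p.) if its complement has negligible probability. All random variables we integrate have polynomially bounded second moments, so such complements contribute negligibly to expectations.

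### 2.2. Pinning and existence of the free energy

For a set $S$ of vertices at times strictly between those of $u$ and $u'$, let $Z_\phi(u,u';S)$ be the sum over the paths containing $S$. Put $\mathsf s=\min(1,\theta)/2$. The next lemma is in the spirit of the fractional moment method [AM].

**Lemma 2.1.** *We have $\mathbb E\,|Z_\phi(u,u';S)/Z_\phi(u,u')|^{\mathsf s}\le C^{|S|}$.*

*Proof.* Both the density of $w$ and its product with $x^{\mathsf s}$ are bounded and integrable. As $\mathsf s<1$, this gives
$$
\sup_{z\in\mathbb C}\mathbb E|w+z|^{-\mathsf s}\le C,\qquad \sup_{z\in\mathbb C}\mathbb E\,|w/(w+z)|^{\mathsf s}\le C. \tag{2.3}
$$
Let $w_1,\dots,w_k$ be the weights in $S$, and condition on everything else. Then $P_0=Z_\phi(u,u')$ is affine in each $w_j$. Put $P_j=w_j\partial_{w_j}P_{j-1}$, so that $P_k=Z_\phi(u,u';S)$. We may assume $P_k\not\equiv0$. Then $P_j/P_{j-1}=w_j/(w_j+z_j)$, where $z_j$ depends only on $w_{j+1},\dots,w_k$. Integrate over $w_1,w_2,\dots$ in this order and use (2.3). ∎

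There are at most $(n+1)^{2j}$ relevant sets of size $j$. By Markov's inequality and a union bound, w.o.p.
$$
|Z_\phi(0,(k,y))|\ge e^{-\Lambda(|S|+1)}\,|Z_\phi(0,(k,y);S)|\quad\text{for all }0\le y\le k\le n\text{ and all }S. \tag{2.4}
$$

Let $\mathsf m(t,x)=\mathbb E\log|Z_\phi(0,(t,x))|$.

**Proposition 2.2.** *The following hold uniformly in the flux law.*

1. *We have $\mathsf m(u+u')\ge \mathsf m(u)+\mathsf m(u')-C$. There is a concave function $F_\phi$ on $(0,1)$, with $|F_\phi|\le C$, such that $\mathsf m(t,x)/t\to F_\phi(v)$ when $x/t\to v$. Moreover $\mathsf m(t,x)\le tF_\phi(x/t)+C$ for $0<x<t$.*
2. *For $t\ge2$ and $|\lambda|\le c/\log t$,*
$$\mathbb E\exp\big(\lambda(\log|Z_\phi(0,(t,x))|-\mathsf m(t,x))\big)\le\exp(C\lambda^2t\log^2t).$$
3. *If $\mathsf m(n,x)\le\ell_\rho(n,x)-n\eta$ for all $0\le x\le n$, then $F_\phi(v)\le\ell_\rho(1,v)-\eta+C\Lambda n^{-1/2}$ for all $v$.*

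*Proof.* (1) Lemma 2.1 with $S=\{u\}$ and Jensen's inequality give the first claim. Iterating it gives $\mathsf m(t,x)\ge-Ct$, and $|Z_\phi|\le Z$ gives $\mathsf m(t,x)\le Ct$. The remaining claims follow from the superadditivity of $\mathsf m-C$.

(2) Fix a time $k$ and write $Z_\phi=\sum_yc_y\,w(k,y)e^{\mathsf iA(k,y)}$. The $c_y$ do not involve the weights or fluxes at time $k$. Let $c^*=\max|c_y|$, and condition on all other times. The triangle inequality gives $\mathbb E|Z_\phi/c^*|^{\mathsf s}\le Ct$. Applying (2.3) to the weight multiplying the largest coefficient gives $\mathbb E|c^*/Z_\phi|^{\mathsf s}\le C$.

Now reveal the environment one time at a time. The resulting martingale differences $D_k$ of $\log|Z_\phi|$ satisfy $\mathbb E[e^{\mathsf s|D_k|}\mid\text{past}]\le Ct^2$. They are thus conditionally subexponential on the scale $\log t$, which proves (2).

(3) Take $\lambda=n^{-1/2}$. Split $Z_\phi(0,(kn,x))$ at the multiples of $n$, and use $|\sum z_j|^\lambda\le\sum|z_j|^\lambda$, independence of the blocks, and (2). This gives
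$$
\mathbb E\big[|Z_\phi(0,(kn,x))|^\lambda\big]e^{-\lambda\ell_\rho(kn,x)}\le\big((n+1)e^{-\lambda n\eta+C\Lambda}\big)^k .
$$
Apply Jensen's inequality and let $k\to\infty$. ∎

Parts (1) and (2), with the Borel–Cantelli lemma, prove the convergence in Theorem 1.2, with
$$
\Delta(p)=(1+p)\,(F_0-F_\phi)\big(\tfrac1{1+p}\big).
$$
Since $F_\phi$ is bounded and concave, it is Lipschitz on compact sets, uniformly in the flux law.

## 3. Two replicas of the stationary polymer

There is no magnetic field in this section.

### 3.1. The stationary polymer and its dual

Fix $\rho$ and write $v=v_\rho$. Let $\nu_\rho$ be the law with density proportional to $e^{\rho x}(1+e^x)^{-\theta}$. It is log-concave, with mean $\kappa=\kappa_\rho=\Psi(\rho)-\Psi(\theta-\rho)$.

Choose a horizon $n'\le n$. Let $g_{n'}$ be a two-sided random walk with step law $\nu_\rho$ and $g_{n'}(0)=0$, independent of the weights. Define $g_t$ for $t<n'$, and the *dual weights* $\check w$, by
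$$
e^{g_t(x)}=w(t,x)\big(e^{g_{t+1}(x)}+e^{g_{t+1}(x+1)}\big),\qquad
e^{-g_{t+1}(x)}=\check w(t+1,x)\big(e^{-g_t(x-1)}+e^{-g_t(x)}\big). \tag{3.1}
$$
Write $\xi_t(x)=g_t(x)-g_t(x-1)$ and $\bar g_t(x)=g_t(x)-\kappa x$. The next lemma is the Burke property of [Se, GRSY].

**Lemma 3.1.** *For each $t$, the families $(\xi_t(x))_x$, $(\check w(s,x))_{s>t}$ and $(w(s,x))_{s<t}$ are independent. The first is i.i.d. with law $\nu_\rho$, and the second is i.i.d. inverse-gamma with parameter $\theta$. Also $\mathbb E[g_s(x)-g_t(y)]=\ell_\rho(t-s,y-x)$. For fixed $x$, the variables $e^{g_{s+1}(x+s+1)-g_s(x+s)}$ are i.i.d. $\mathrm{Gamma}(\rho)$ as $s$ varies.*

In particular, the choice of horizon does not affect any law considered below.

Given the environment, let $X$ be the Markov chain which moves from $(t,x)$ to $(t+1,y)$, $y\in\{x,x+1\}$, with probability proportional to $e^{g_{t+1}(y)}$. We write $Q_{t,x}$ for its law when started from $(t,x)$.

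The *dual chain* $\check X$ has laws $\check Q_{t,x}$. It moves from $(t,x)$ to $(t-1,y)$, $y\in\{x-1,x\}$, with probability proportional to $e^{-g_{t-1}(y)}$. By Lemma 3.1 it is a copy of $X$ rotated by $180^\circ$.

The two chains can be coupled through arrows. Given the environment, let $\mathsf a(t,x)\in\{0,1\}$ be independent, each with the law of the step of $X$ at $(t,x)$. Set
$$
X_{s+1}=X_s+\mathsf a(s,X_s),\qquad \check X_{s+1}=\check X_{s+2}-\mathsf a(s,\check X_{s+2}-1).
$$
Both chains then have the correct transition probabilities, and
$$
\mathbf 1\{X_s\ge\check X_{s+1}\}\ \text{ does not depend on }s. \tag{3.2}
$$

For $k\ge1$ and $y_0=\lfloor vk\rfloor$ define
$$
\mathcal A(y)=\log Z(0,(k,y))-\ell_\rho(k,y),\qquad H_0=\log\sum_ye^{\mathcal A(y)},\qquad H_1=\log\sum_ye^{\mathcal A(y)+\bar g_k(y)-\bar g_k(y_0)}. \tag{3.3}
$$

**Lemma 3.2.** *For $r\ge1$ we have $\mathbb E\,Q_{0,0}(|X_k-vk|>rk^{2/3})\le Ce^{-cr^3}$. For large $k$ we have $\mathbb Ee^{H_0/k^{1/3}}\le\mathbb Ee^{H_1/k^{1/3}}\le C$.*

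Both lemmas are proved in Appendix A.

Let $\psi(x)=\theta e^x/(1+e^x)-\rho$. This is minus the logarithmic derivative of the density of $\nu_\rho$. It is bounded and has mean zero. By Lemma 3.2, Bernstein's inequality and union bounds, the following hold w.o.p., for all times in $[0,n']$, all $|x|\le n^2$ and all $1\le k\le n^2$.

- **(R1)** $Q_{s,x}(|X_{s+k}-x-vk|>\Lambda k^{2/3})\le e^{-\Lambda}$, and likewise for the dual chain.
- **(R2)** $|\bar g_s(x+k)-\bar g_s(x)|\le\Lambda\sqrt k$ and $\big|\sum_{i=x+1}^{x+k}\psi(\xi_s(i))\big|\le\Lambda\sqrt k$.

An *initial profile* is a function $f:\{0,\dots,n\}\to[-\infty,\infty)$ that is not identically $-\infty$. We let $Q$ be the law of $X$ when $Q(X_0=x)\propto e^{f(x)+g_0(x)}$. Then
$$
\mu_t(x):=Q(X_t=x)\propto e^{f_t(x)+g_t(x)},\qquad e^{f_t(y)}=\sum_xe^{f(x)}Z((0,x),(t,y)).
$$
The profile $f_t$ is independent of $\xi_t$ and of the dual weights after time $t$. Given its positions at two times, $X$ is the point-to-point polymer between them.

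Let $X,X'$ be independent samples from $Q$, and put $d_t=X_t-X_t'$. The symbols $\mathbb P$ and $\mathbb E$ now include the sampling of the paths. *Every estimate in this section is uniform in $f$.* By (R1), w.o.p.
$$
|d_s-d_t|\le2\Lambda|s-t|^{2/3}\quad\text{for all }s,t. \tag{3.4}
$$

### 3.2. An upper bound on the separation

For an integer $1\le W\le n$ put
$$
D_t(W)=\mathbb E\min(|d_t|,W),\qquad \mathcal P_t^\pm(W)=\mathbb E\big[\bar g_t(X_t)-\bar g_t(X_t\pm W)\big].
$$
We relate these quantities by integrating by parts in the stationary profile. For earlier uses of this device, see [BQS, RSZZ].

**Proposition 3.3.** *We have $D_t(W)\le3\Lambda\sqrt W$ and $\mathcal P^\pm_t(W)\le C\Lambda D_t(W)+1$.*

*Proof.* We drop the index $t$ and write $\partial_i=\partial/\partial\xi(i)$. For bounded Lipschitz $G$,
$$
\mathbb E[\psi(\xi(i))G]=\mathbb E[\partial_iG],\qquad \mathbb E[(\xi(i)-\kappa)G]=\mathbb E[\tau(\xi(i))\,\partial_iG]. \tag{3.5}
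$$
Here $\tau(x)$ is $\int_x^\infty(y-\kappa)\,\nu_\rho(dy)$ divided by the density at $x$. It satisfies $0<\tau(x)\le C(1+|x|)$.

Take $G=\mu([i,i+W))$. Then $\partial_iG=Q^{\otimes2}(X'<i\le X<i+W)$. Summing the first identity in (3.5) over $i$ gives
$$
\tfrac12D(W)=\mathbb E\min(d_+,W)=\mathbb E\sum_{i=X-W+1}^{X}\psi(\xi(i)).
$$
The first claim now follows from (R2). Summing the second identity gives
$$
\mathcal P^-(W)=\sum_i\mathbb E\big[\tau(\xi(i))\mathbf 1\{X'<i\le X<i+W\}\big]. \tag{3.6}
$$
By (R2) we have $\tau(\xi(i))\le C\Lambda$ w.o.p., which bounds $\mathcal P^-$. The bound on $\mathcal P^+$ is symmetric. ∎

We record a monotonicity for later use. Given $x$, put $\zeta_i=\xi_t(i)$ for $i>x$ and $\zeta_i=-\xi_t(i)$ for $i\le x$. Since $\mu_t(x)^{-1}=\sum_ye^{f_t(y)-f_t(x)+g_t(y)-g_t(x)}$,
$$
\mu_t(x)\ \text{ is a decreasing function of the independent variables }(\zeta_i). \tag{3.7}
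$$

### 3.3. The replicas meet

**Proposition 3.4.** *If $L\ge n^{1/10}$ and $t+L<n'$, then*
$$\mathbb P(d_s\ne0\text{ for all }s\in[t,t+L])\le\Lambda^4L^{-1/3}.$$

*Proof.* Put $T=t+L$ and $\varepsilon=\Lambda L^{-1/3}$. If the replicas avoid each other, then a dual path ends between them. We show that the endpoints of long dual paths are rare, and that the polymer is not attracted to them.

**Step 1. Endpoints of dual paths.** Let $\tilde w$ equal $\check w$ at times in $(t,T]$, and let $\tilde w(t,\cdot)$ be a fresh i.i.d. inverse-gamma row. Let $\tilde Z(i,u)$ be the partition function from $(t,i)$ to $(T+1,u)$ for these weights. By (3.1),
$$
\check Q_{T+1,u}(\check X_t=i)\propto e^{-g_t(i)}\,\tilde Z(i,u)/\tilde w(t,i). \tag{3.8}
$$
Choose $\rho^\pm$ with $v_{\rho^\pm}=v\mp4\varepsilon$. Let $g^\pm$ be the stationary fields with these parameters, built from $\tilde w$ and fresh terminal data at time $T+1$. They are independent of $f_t$ and $\xi_t$. Put $Y^\pm=g^\pm_t-g_t$ and
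$$
\mathsf M^\pm(i)=\max_{0\le k\le L^{2/3}}\big(Y^\pm(i\pm k)-Y^\pm(i)\big),\qquad \mathsf M=\min(\mathsf M^+,\mathsf M^-).
$$

Suppose that $u\ge i+v(L+1)$ and $i\le j\le i+L^{2/3}$. By (R1), the $g^+$-chain from $(t,j)$ is at or to the left of $u$ at time $T+1$ with probability at least $1/2$. Crossing paths can be swapped, so $\tilde Z(j,u)\tilde Z(i,z)\ge\tilde Z(i,u)\tilde Z(j,z)$ for $z\le u$. Multiplying by $e^{g^+_{T+1}(z)}$ and summing over $z\le u$ gives
$$
\tilde Z(j,u)\,e^{g_t^+(i)}\ge\tfrac12\tilde Z(i,u)\,e^{g_t^+(j)}.
$$
We insert this in (3.8), use that $|\log\tilde w|\le\Lambda$ w.o.p., and optimize over $j$. For $u\le i+v(L+1)$ we argue in the same way with $g^-$. We conclude that w.o.p., for all relevant $i$ and $u$,
$$
\check Q_{T+1,u}(\check X_t=i)\le e^{3\Lambda-\mathsf M(i)}. \tag{3.9}
$$

Until they meet, two independent chains have the same law as two chains following the same arrows. If the latter have not met by time $T$, then (3.2) shows that some dual path from time $T+1$ ends in the closed interval between $X_t$ and $X'_t$. By (3.9), up to a negligible probability this interval contains a site $i$ with $\mathsf M(i)\le4\Lambda$.

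By (R2), $|\mathsf M(i)-\mathsf M(j)|\le4\Lambda|i-j|^{1/2}$. Hence, again up to a negligible probability, if the replicas do not meet and $r\le d_t<2r$, then
$$
\mathsf M(X_t)\le10\Lambda\sqrt r. \tag{3.10}
$$

**Step 2. The polymer is not attracted to these sites.** We claim that
$$
\mathbb P(\mathsf M(X_t)\le a)\le C\varepsilon a\qquad\text{for }a\ge1. \tag{3.11}
$$
Given $g^\pm$, the event $\{\mathsf M(x)\le a\}$ is increasing in $(\zeta_i)$. By (3.7) and Harris' inequality,
$$
\mathbb E[\mu_t(x)\mathbf 1\{\mathsf M(x)\le a\}]\le\mathbb E[\mu_t(x)]\,\mathbb P(\mathsf M(0)\le a).
$$
It therefore suffices to bound $\mathbb P(\mathsf M^\pm(0)\le a)$, and we may assume $a\le1/\varepsilon$.

The random walk defining $\mathsf M^\pm(0)$ has nondegenerate log-concave steps with mean $-O(\varepsilon)$. It leaves $[-1/\varepsilon,a]$ within $L^{2/3}=\Lambda^2\varepsilon^{-2}$ steps w.o.p. For $\lambda=C_1\varepsilon$ with $C_1$ large, the exponential of $\lambda$ times the walk is a submartingale. By log-concavity the overshoot has a uniform exponential tail. If $P$ denotes the probability of leaving through the bottom, optional stopping gives
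$$
1\le Pe^{-C_1}+(1-P)e^{\lambda a}(1+C\lambda).
$$
Thus $P\le C\varepsilon a$, which proves (3.11).

**Step 3. Conclusion.** Fix a power of two $r\le2n$. Put $a=10\Lambda\sqrt r$ and $\chi(x)=\min\{1,(2-\mathsf M(x)/a)_+\}$. Then $|\partial_i\chi(x)|\le a^{-1}\mathbf 1\{\mathsf M(x)\le2a\}$.

Apply the first identity in (3.5) to $G=\sum_{x=i}^{i+r-1}\mu_t(x)\chi(x)$, and sum over $i$. By (R2) and (3.11),
$$
\mathbb E\big[\chi(X_t)\min((d_t)_+,r)\big]\le\Big(\Lambda\sqrt r+\frac ra\Big)\mathbb P(\mathsf M(X_t)\le2a)+\text{negligible}\le C\Lambda^2\varepsilon r.
$$
Hence $\mathbb P(d_t\ge r,\ \mathsf M(X_t)\le a)\le C\Lambda^3L^{-1/3}$. Use (3.10), sum over the $O(\log n)$ values of $r$, and use the symmetry between $X$ and $X'$. ∎

### 3.4. A lower bound on the separation

A special initial profile can make the replicas coincide at one time. We show that this cannot happen at two distant times.

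**Proposition 3.5.** *Let $m\ge n^{1/10}$ and $T=t+m<n'$. Put $\sigma=m^{1/3}$ and $W=\lceil3\Lambda\sigma^2\rceil$. Then*
$$\max\{D_t(4W),D_T(W)\}\ge\Lambda^{-12}\sigma .$$

*Proof.* Assume that $D_t(4W)<\Lambda^{-12}\sigma$. We will see that the environment ahead of $X_t$ is then almost unbiased, so that the polymer behaves as if it were restarted from a fixed point.

**Step 1. A fixed starting point.** Let $\mathcal P^0$ be the value of $\mathcal P^-_m(W)$ for the polymer started from $(0,0)$. We show that $\mathcal P^0\ge c\sigma$. We use the notation (3.3) with $k=m$.

For this polymer $|d_m|<W$ w.o.p. By (3.6), $\mathcal P^0$ differs negligibly from $\sum_i\mathbb E[\tau(\xi_m(i))\mathbf 1\{X'_m<i\le X_m\}]$. By (3.5) and then Jensen's inequality under $Q$, this sum equals
$$
\mathbb E[\bar g_m(X_m)-\bar g_m(y_0)]\ge\mathbb E[H_1-H_0].
$$
Jensen's inequality also gives $\mathbb E[H_1\mid\mathcal A]\ge H_0$.

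By Lemma 3.2 and (2.2) there is a constant $K$ such that, with probability at least $1/2$, we have $H_0\le K\sigma$ and $\mathcal A(y_0\pm\lceil\sigma^2\rceil)\ge-K\sigma$. Work on this event, and let $y^*$ maximize $\mathcal A$. One of the points $y=y_0\pm\lceil\sigma^2\rceil$ is at distance at least $\sigma^2$ from $y^*$. Keeping only the terms $y$ and $y^*$ in $H_1$, and using the central limit theorem,
$$
\mathbb E[H_1\mid\mathcal A]\ge\mathcal A(y^*)+\mathbb E\big[(\bar g_m(y)-\bar g_m(y^*)-2K\sigma)_+\mid\mathcal A\big]\ge H_0-\log(m+1)+c\sigma .
$$
Thus $\mathcal P^0\ge c\sigma$.

**Step 2. Coupling with an unbiased environment.** Condition on $f_t$ and on $X_t=x$. By (3.7) and Harris' inequality, the conditional law of $(\zeta_i)$ is stochastically below its product law. By Strassen's theorem we can couple it with a family $(\zeta^0_i)$ having the product law, in such a way that $\zeta_i\le\zeta_i^0$ for all $i$. Let $g_t^0$ be the corresponding profile, with $g_t^0(x)=g_t(x)$.

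The dual weights after time $t$ are not affected by the conditioning. We use them to extend both $g_t$ and $g^0_t$ forward in time by (3.1). Up to an additive constant, $g^0$ is then a stationary field independent of $x$. Let $Q^0,\check Q^0$ be its chains, and let $X^0$ have law $Q^0_{t,x}$.

Put $\eta=\sum_{x-4W<i\le x+4W}(\zeta_i^0-\zeta_i)$. Then $|g_t-g_t^0|\le\eta$ on $[x-4W,x+4W]$. By Proposition 3.3 and our assumption,
$$
\mathbb E\eta=\mathcal P_t^+(4W)+\mathcal P_t^-(4W)\le C\Lambda^{-11}\sigma .
$$
So $\eta\le\eta_0:=\Lambda^{-9}\sigma$ except with probability $C\Lambda^{-2}$. Assume that this holds, and that (R1) and (R2) hold for both fields.

Let $J=[x+vm-2W,\,x+vm+2W]$ and $y\in J$. In both fields, the dual chain from $(T,y)$ or $(T+1,y)$ is within $4W$ of $x$ at time $t$ with probability at least $1-e^{-\Lambda}$. The two fields share their dual weights. Therefore, for $y\in J$ and every event $E$ concerning the dual path down to time $t$,
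$$
|g_T(y)-g_T^0(y)|\le\eta_0+1,\qquad \check Q^0_{T+1,y}(E)\ge\tfrac12e^{-2\eta_0}\big(\check Q_{T+1,y}(E)-e^{-\Lambda}\big). \tag{3.12}
$$

**Step 3. The two endpoints are close.** By (3.2), $Q_{t,x}(X_T\ge y)=\check Q_{T+1,y}(\check X_{t+1}\le x)$, and the same holds for $g^0$. Thus (3.12) compares both tails of the two endpoint distributions.

Except with probability $2/n$, both tails of a distribution are at least $1/n$ at a point sampled from it. Also, $X_T$ and $X_T^0$ lie within $W$ of $x+vm$ w.o.p. Hence, except with probability $C/n$, at both $y=X_T$ and $y=X^0_T$ we have
$$
Q^0_{t,x}(X_T\ge y)\ge e^{-3\eta_0},\qquad Q^0_{t,x}(X_T\le y)\ge e^{-3\eta_0}.
$$
Put $r=\lceil\Lambda^{-4}\sigma^2\rceil$. If $|X_T-X_T^0|\ge2r$, then some $z\in J\cap r\mathbb Z$ satisfies
$$
\Big|\log\frac{Q^0_{t,x}(X_T\ge z+r)}{Q^0_{t,x}(X_T\le z)}\Big|\le3\eta_0 .
$$
This logarithm is $g_T^0(z+r)-g_T^0(z)$ plus a variable independent of that increment. The increment has density at most $Cr^{-1/2}$. Summing over $z$, the probability of this event is at most $C(W/r)\eta_0r^{-1/2}\le C\Lambda^{-2}$.

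**Step 4. Conclusion.** Compare the variables
$$
\bar g_T(X_T)-\bar g_T(X_T-W)\quad\text{and}\quad\bar g^0_T(X^0_T)-\bar g^0_T(X^0_T-W),
$$
whose means are $\mathcal P_T^-(W)$ and $\mathcal P^0$. By (3.12), Step 3 and (R2), they differ by at most $2\eta_0+2+2\Lambda\sqrt{2r}\le C\sigma/\Lambda$, except with probability $C\Lambda^{-2}$. Both are bounded by $\Lambda\sqrt W\le C\Lambda^{3/2}\sigma$ w.o.p. Hence
$$
\mathcal P^-_T(W)\ge\mathcal P^0-C\sigma\Lambda^{-1/2}\ge c\sigma .
$$
Proposition 3.3 now gives $D_T(W)\ge c\sigma/\Lambda$. ∎

### 3.5. Bubbles

A *bubble* is a time interval $[s,s']$ with $s'\ge s+2$ such that $d$ vanishes at $s$ and $s'$ and nowhere in between. The sign of $d$ is constant inside a bubble. Its *area* is $\sum_{s<t<s'}|d_t|$. The next result is a rigorous form of the lower bound in the droplet picture of [FH, HF].

**Proposition 3.6.** *Let $n^{1/6}\le L\le n'$. With probability at least $L^{-1/3}$, the interval $[0,L]$ contains a bubble whose area lies in $[\Lambda^{-C}L^{5/3},\,2\Lambda L^{5/3}]$.*

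*Proof.* Apply Proposition 3.5 with $t=L_1=\lfloor L/3\rfloor$ and $m=\lfloor\Lambda^{-54}L_1\rfloor$. We obtain a deterministic time $s\in\{L_1,L_1+m\}$ with $D_s(4W)\ge\Lambda^{-12}\sigma$.

Let $R=\lceil\Lambda^{-28}\sigma^2\rceil$. Proposition 3.3 gives $D_s(R)\le C\Lambda^{-13}\sigma$, so
$$
\mathbb P(|d_s|>R)\ge\frac{D_s(4W)-D_s(R)}{4W}\ge c\Lambda^{-13}\sigma^{-1}\ge c\Lambda^5L^{-1/3}.
$$
By Proposition 3.4, the replicas meet in both $[s-L_1,s]$ and $[s,s+L_1]$ except with probability $C\Lambda^4L^{-1/3}$. So with probability at least $2L^{-1/3}$, the time $s$ lies in a bubble contained in $[0,L]$ and $|d_s|>R$.

By (3.4), $|d|\ge R/2$ during at least $(R/4\Lambda)^{3/2}$ steps of this bubble, and $|d|\le2\Lambda L^{2/3}$ throughout it. This gives both bounds on the area. ∎

## 4. Proof of Theorems 1.2 and 1.5 and Corollary 1.7

In Sections 4.1 and 4.2 we fix a slope $v=v_\rho$. To prove (1.1) we take $n=\lceil B^{-3}\rceil$, so that $\Lambda\asymp(\log B^{-1})^2$.

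### 4.1. The lower bound on $\Delta$

Let $L=\lfloor(2\Lambda B)^{-3/5}\rfloor$, and take the horizon $n'=L\lfloor n/L\rfloor$.

**Step 1. One block.** Let $f$ be any initial profile, and put
$$
\mathsf r=\frac{|Z_\phi((0,X_0),(L,X_L))|}{Z((0,X_0),(L,X_L))}=\big|Q[e^{\mathsf i\Phi(X)}\mid X_0,X_L]\big|,
$$
where $\Phi$ is the phase collected on $[0,L)$. We claim that
$$
\mathbb E[1-\mathsf r]\ge\Lambda^{-C}B^2L^3. \tag{4.1}
$$

Condition on the environment, on the unordered pairs $\{X_s,X_s'\}$ for $s\le L$, and on $X$ outside the bubbles contained in $[0,L]$. This determines $X_0$ and $X_L$. Exchanging the two sides of a bubble does not change the weight of the pair of paths. So $X$ chooses a side of each bubble uniformly and independently. If $\Phi_j$ is the flux through the $j$th bubble, Jensen's inequality gives
$$
Q[\mathsf r]\le Q^{\otimes2}\Big[\prod_j|\cos(\Phi_j/2)|\Big].
$$
Keep only the first bubble of the kind given by Proposition 3.6, when there is one. Its area $a$ satisfies $aB\le1$, and the fluxes are independent of the paths. Averaging over the fluxes,
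$$
\mathbb E\big[1-|\cos(\Phi_j/2)|\ \big|\ \text{paths}\big]\ge\tfrac14(1-\operatorname{Re}q^a)\ge\tfrac18|1-q^a|^2\ge\tfrac1{32}(aB)^2 .
$$
The last inequality holds because $|1-q^a|=B\,|\sum_{k<a}q^k|$ and $|q^k-1|\le kB$. Proposition 3.6 now gives (4.1).

**Step 2. Switching on the field.** Put $x_0=0$ and define
$$
e^{f^{(k)}(x_k)}=\sum_{x_1,\dots,x_{k-1}}\ \prod_{j<k}\big|Z_\phi\big((jL,x_j),((j+1)L,x_{j+1})\big)\big|,\qquad \Xi_k=\log\sum_xe^{f^{(k)}(x)+g_{kL}(x)},
$$
with $\Xi_0=g_0(0)$. The profile $f^{(k)}$ depends only on weights and fluxes before time $kL$. We may therefore condition on it and apply Step 1 to the block $[kL,(k+1)L]$. Since $\Xi_{k+1}-\Xi_k=\log Q[\mathsf r]\le-Q[1-\mathsf r]$, we get
$$
\mathbb E\,\Xi_{n'/L}\le\ell_\rho(n',0)-n'\Lambda^{-C}B^2L^2\le\ell_\rho(n',0)-n'\Lambda^{-C}B^{4/5},
$$
after increasing $C$.

By the triangle inequality, $\Xi_{n'/L}\ge\log|Z_\phi(0,(n',x))|+g_{n'}(x)$ for every $x$. Since $\ell_\rho(n',x)=\ell_\rho(n',0)-\kappa x$, it follows that $\mathsf m(n',x)\le\ell_\rho(n',x)-n'\Lambda^{-C}B^{4/5}$. Proposition 2.2(3), applied with $n'$ in place of $n$, gives
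$$
F_\phi(v)\le F_0(v)-\Lambda^{-C}B^{4/5}+C\Lambda B^{3/2}.
$$
This proves the lower bound in (1.1). ∎

### 4.2. The upper bound on $\Delta$

For $0\le y\le k$ define the loss $\mathcal L_k(y)=\log Z(0,(k,y))-\log|Z_\phi(0,(k,y))|\ge0$.

**Proposition 4.1.** *Let $n$ be any large integer, and suppose $B\le\beta$ with $n^{-1}\le\beta\le1$. Let $k\le n$, and let $X$ be the stationary polymer started from $(0,0)$. Then for $a>0$,*
$$
\mathbb P(\mathcal L_k(X_k)>a)\le\Lambda^4(1+k\beta^{4/5})/a+\text{negligible}.
$$

*Proof.* Split $[0,k]$ into two nearly equal integer intervals, and repeat until all intervals have length one. This gives a tree with $O(\log n)$ levels. For an interval $I=[s,t]$ of the tree, let $\mathsf r_I$ be the ratio $|Z_\phi|/Z$ between $(s,X_s)$ and $(t,X_t)$. Call $I$ *incoherent* if $\mathsf r_I<1/2$, and let $\mathcal N$ be the number of incoherent intervals.

**Step 1. Counting incoherent intervals.** Let $\tilde X$ be obtained by resampling $X$ inside $I$, given its endpoints, and put $\tilde d=X-\tilde X$. Then $\mathsf r_I^2$ is the conditional expectation of $\cos(\Phi(X)-\Phi(\tilde X))$ given the environment and the endpoints. By (2.1),
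$$
\mathbb E[1-\mathsf r_I^2]\le\mathbb E\min\Big(2,\ \beta\sum_{j\in I}|\tilde d_j|\Big).
$$
The path $\tilde X$ has the same law as $X$, so $\tilde d$ satisfies (3.4) w.o.p. It vanishes at the ends of $I$.

Let $W=\lceil C\Lambda^{3/5}\beta^{-2/5}\rceil$ with $C$ large. If $|\tilde d|$ reaches $W$, then it is at least $W/2$ during $(W/4\Lambda)^{3/2}$ steps of $I$, and so $\beta\sum_j\min(|\tilde d_j|,W)\ge2$. In all cases, therefore, w.o.p.
$$
\min\Big(2,\ \beta\sum_{j\in I}|\tilde d_j|\Big)\le\beta\sum_{j\in I}\min(|\tilde d_j|,W).
$$
Next, we have the identity
$$2\min(|x-y|,W)=\sum_i\big(\mathbf 1_{[i,i+W)}(x)-\mathbf 1_{[i,i+W)}(y)\big)^2 .$$
Conditioning decreases variances on average, so this identity gives $\mathbb E\min(|\tilde d_j|,W)\le D_j(W)$. By Proposition 3.3, $I$ is incoherent with probability at most $C|I|\beta\Lambda\sqrt W$. Summing over the tree gives $\mathbb E\mathcal N\le\Lambda^2k\beta^{4/5}$.

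**Step 2. Pinning.** Starting from $[0,k]$, split an interval whenever it is incoherent. Intervals of length one have $\mathsf r_I=1$, so the procedure stops after at most $\mathcal N$ splits. Let $S$ be the set of vertices of $X$ at the splitting times. Every interval in the final partition is coherent, so
$$
|Z_\phi(0,(k,X_k);S)|\ge2^{-|S|-1}Z(0,(k,X_k);S).
$$
Given the environment and $X_k$, the path contains a fixed set $S'$ with probability $Z(0,(k,X_k);S')/Z(0,(k,X_k))$. By a union bound, w.o.p. it contains no set $S'$ for which this ratio is below $e^{-\Lambda(|S'|+1)}$.

Together with (2.4), this shows that $\mathcal L_k(X_k)\le3\Lambda(\mathcal N+1)$ w.o.p. Markov's inequality finishes the proof. ∎

We return to $n=\lceil B^{-3}\rceil$, and take $k=n$, $\beta=B$ and $a=4\Lambda^4(1+nB^{4/5})$. With probability at least $1/2$, we have $\mathcal L_n(X_n)\le a$ and $|X_n-vn|\le\Lambda n^{2/3}$.

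By (2.2) and Proposition 2.2(2), w.o.p. every $y$ with $|y-vn|\le\Lambda n^{2/3}$ satisfies
$$
\log Z(0,(n,y))\ge nF_0(y/n)-\Lambda n^{1/3},\qquad \log|Z_\phi(0,(n,y))|\le\mathsf m(n,y)+\Lambda^2\sqrt n .
$$
Hence some such $y$ has $\mathsf m(n,y)\ge nF_0(y/n)-a-2\Lambda^2\sqrt n$. Proposition 2.2(1) and the Lipschitz bound on $F_\phi$ give
$$
F_0(v)-F_\phi(v)\le a/n+C\Lambda n^{-1/3}\le C\Lambda^4B^{4/5}.
$$
This completes the proof of Theorem 1.2. ∎

### 4.3. Proof of Theorem 1.5

Proposition 2.2(1) and the Lipschitz bound give
$$\mathbb E\log|Z_\phi^{M,N}|\le-Mh_\theta(N/M)-M\Delta(N/M)+C .$$
Part (2) therefore follows from (1.1).

For part (1), put $n=M+N-2$, $\beta=M^{-5/6-\epsilon}$ and $K=(\log n)^{1/4}$. Since $|Z_\phi|\le Z$, we only need a lower bound in distribution. We approach the endpoint in stages, using terminal data that steer the polymer and differ little in law from the stationary data.

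**Step 1. One stage.** Let $n^{1/4}\le m\le n$, and consider a target $(m,z)$ with $z/m=v_\rho=v$. Put $\sigma=m^{1/3}$, $k=\lceil m(1-1/K)\rceil$ and $y_0=\lfloor vk\rfloor$, and use the notation (3.3). We claim that, except with probability $Ce^{-cK^{1/20}}$, there is a point $y$ with $|y-y_0|\le\sigma^2K^{-9/10}$ and
$$
\log|Z_\phi(0,(k,y))|-\ell_\rho(k,y)\ge\mathcal A(y_0)-2\sigma K^{-9/10}-n^{1/3-\epsilon/2}. \tag{4.2}
$$

Put $\lambda=K/\sigma$. Let $\gamma$ be obtained from $g_k$ by replacing the $\lfloor K\sigma^2\rfloor$ increments immediately to the left of $y_0$ by independent $\nu_{\rho+\lambda}$ variables, and the same number immediately to the right by independent $\nu_{\rho-\lambda}$ variables. We call this range of sites the window. Put $\bar\gamma(y)=\gamma(y)-\gamma(y_0)-\kappa(y-y_0)$.

In the window, on either side of $y_0$, the function $\bar\gamma$ is a random walk with drift of order $-\lambda$. By exponential martingale bounds, Lemma 3.2 and (2.2), the following hold except with probability $Ce^{-cK^{1/20}}$:

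- $\bar\gamma\le\sigma K^{-9/10}$ in the window;
- $\bar\gamma(y)\le-c\sigma K^{1/10}$ for $y$ in the window with $|y-y_0|>\sigma^2K^{-9/10}$;
- $\bar\gamma(y)\le\bar g_k(y)-\bar g_k(y_0)-c\sigma K^2$ outside the window;
- $H_0$, $H_1$ and $-\mathcal A(y_0)$ are at most $\sigma K^{1/20}$.

Sample $y$ with probability proportional to $e^{\mathcal A(y)+\bar\gamma(y)}$. When these four properties hold, we have $|y-y_0|\le\sigma^2K^{-9/10}$ except with probability $e^{-\sigma}$. Except with probability $2/n$, the sampled point has mass at least $n^{-2}$, and then $\mathcal A(y)+\bar\gamma(y)\ge\mathcal A(y_0)-2\log n$. Thus $\mathcal A(y)\ge\mathcal A(y_0)-2\sigma K^{-9/10}$.

The law of the increments of $\gamma$ has a density with respect to that of $g_k$. Its second moment is at most $\exp(CK\sigma^2\lambda^2)=e^{CK^3}=n^{o(1)}$. Also $k\beta^{4/5}\le Cn^{1/3-4\epsilon/5}$. By the Cauchy–Schwarz inequality and Proposition 4.1,
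$$
\mathbb P\big(\mathcal L_k(y)>n^{1/3-\epsilon/2}\big)\le n^{-3\epsilon/20+o(1)}.
$$
This proves (4.2).

**Step 2. Iteration.** Start from the origin with target $(n,M-1)$. Apply Step 1, move to the leftmost point $(k,y)$ satisfying its conclusion, and repeat with the same target. The chosen point depends only on the past, so each stage uses a fresh environment. Stop when the remaining time is below $n^{1/4}$, and finish along one fixed path. W.o.p. this last piece costs at most $C\Lambda n^{1/4}$.

The remaining time decreases by a factor of at least $K$ at each stage. There are thus at most $\log n$ stages, and the probability that one of them fails tends to zero. A stage changes the slope to the target by at most $CK^{1/10}/\sigma$, so the slopes stay in a compact set. By the smoothness of $F_0$,
$$
\ell_\rho(k,y)+(m-k)F_0\Big(\frac{z-y}{m-k}\Big)\ge mF_0(z/m)-C\sigma K^{-4/5}.
$$
In every stage after the first we use $\mathcal A(y_0)\ge-\sigma K^{1/20}$, which holds by (2.2) except with probability $Ce^{-cK^{1/20}}$. In stage $j\ge0$ we have $\sigma\le n^{1/3}K^{-j/3}$. All these errors therefore sum to $o(n^{1/3})$.

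Finally, apply (2.4), with $S$ consisting of the chosen points and the vertices of the last piece. With probability tending to one,
$$
\mathcal A(y_0)-o(n^{1/3})\le\log|Z_\phi(0,(n,M-1))|-nF_0\big(\tfrac{M-1}n\big)\le\log Z(0,(n,M-1))-nF_0\big(\tfrac{M-1}n\big),
$$
where $\mathcal A(y_0)$ belongs to the first stage. In that stage $k/n\to1$. By [BCD1, Theorem 1.2], both outer expressions, divided by $M^{1/3}\sigma_\theta(N/M)$, converge in distribution to $F_{\rm GUE}$. Hence so does the middle one. ∎

### 4.4. Proof of Corollary 1.7

We have $\lambda_N^{-1}=\|T^{-1}\|$, and this norm is within a factor $N^2$ of the largest modulus of an entry of $T^{-1}$. The nonzero entries have moduli $w_{u'}|Z_\phi(u,u')|$. By Proposition 2.2(2) and the Borel–Cantelli lemma, almost surely for large $N$ their logarithms are all within $N^{2/3}$ of the values $\mathsf m(u'-u)$.

Reflection in the diagonal conjugates the phases, so $\mathsf m(t,x)=\mathsf m(t,t-x)$. By Proposition 2.2(1),
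$$
2\mathsf m(t,x)\le\mathsf m(2t,t)+C\le2tF_\phi(1/2)+2C .
$$
As $t\le2N$, this bounds the limit above by $\max\{0,2F_\phi(1/2)\}$. A diagonal entry and the corner entry give the matching lower bound. Finally, $2F_\phi(1/2)=-2\Psi(\theta/2)-\Delta(1)$. ∎

## 5. Appendix A

### 5.1. Proof of Lemma 3.1

We use the following classical fact. Two variables are independent $\mathrm{Gamma}(\rho)$ and $\mathrm{Gamma}(\theta-\rho)$ if and only if their sum and the logarithm of their ratio are independent, with laws $\mathrm{Gamma}(\theta)$ and $\nu_\rho$.

Put $U_t(x)=e^{g_{t+1}(x+1)-g_t(x)}$ and $V_t(x)=e^{g_{t+1}(x)-g_t(x)}$. By (3.1),
$$
U_t(x)+V_t(x)=\frac1{w(t,x)},\qquad \frac{U_t(x)}{V_t(x)}=e^{\xi_{t+1}(x+1)},
$$
$$
U_t(x-1)+V_t(x)=\frac1{\check w(t+1,x)},\qquad \frac{U_t(x-1)}{V_t(x)}=e^{\xi_t(x)} .
$$
Suppose the independence and distribution claims hold at time $t+1$. The first line shows that the $U_t(x)$ and $V_t(x)$ are independent gamma variables. They are also independent of the later dual weights and of the earlier weights. The second line then gives the claims at time $t$. The formula for the mean follows from $\mathbb E\log U_t(x)=\Psi(\rho)$ and $\mathbb E\log V_t(x)=\Psi(\theta-\rho)$.

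For the last claim, we show by downward induction on $t$ that the variables $(\xi_t(y))_{y\le x+t}$ and $(U_s(x+s))_{s\ge t}$ are jointly independent. The pairs $(U_t(y),V_t(y))_{y\le x+t}$ are functions of $w(t,\cdot)$ and $(\xi_{t+1}(y))_{y\le x+t+1}$. They are therefore independent of $(U_s(x+s))_{s>t}$. The increments $(\xi_t(y))_{y\le x+t}$ are functions of these pairs which do not involve $U_t(x+t)$. This completes the induction. ∎

### 5.2. Proof of Lemma 3.2

We follow the generating function method of [Ra, EJS], which was adapted to polymers in [LS, RSS].

Fix $0\le y_0\le k$. Let $H(\alpha,\beta)=\log\sum_yZ(0,(k,y))e^{\gamma(y)}$, where $\gamma(y_0)=0$ and $\gamma$ has independent increments, of law $\nu_\alpha$ to the left of $y_0$ and $\nu_\beta$ to the right. We claim that
$$
\mathbb E\,e^{(\alpha-\beta)H(\alpha,\beta)}=\exp\int_\beta^\alpha\ell_z(k,y_0)\,dz. \tag{5.1}
$$
In the stationary field with parameter $\alpha$, the last claim of Lemma 3.1 gives $\mathbb Ee^{(\beta-\alpha)(g_k(k)-g_0(0))}=(\Gamma(\beta)/\Gamma(\alpha))^k$. Write
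$$g_k(k)-g_0(0)=[g_k(k)-g_k(y_0)]-H(\alpha,\alpha).$$
The bracket tilts $k-y_0$ increments from $\nu_\alpha$ to $\nu_\beta$. Each tilt has normalizing constant $\Gamma(\beta)\Gamma(\theta-\beta)/(\Gamma(\alpha)\Gamma(\theta-\alpha))$. Dividing by these constants gives (5.1).

We shall also use
$$
\partial_z\ell_z(k,y_0)=-\big(\Psi'(z)+\Psi'(\theta-z)\big)(y_0-v_zk). \tag{5.2}
$$

For the first claim of the lemma we may assume $2\le r\le k^{1/3}$. Take $y_0=\lfloor vk+rk^{2/3}\rfloor$, which we may assume is less than $k$. Put $\lambda=c_0rk^{-1/3}$, with $c_0$ so small that $v_{\rho+2\lambda}k\le y_0$.

Raising the increments to the right of $y_0$ raises the probability that $X_k>y_0$. Moreover, the paths ending to the right of $y_0$ do not see the increments on the left. So, under a monotone coupling,
$$
Q_{0,0}(X_k>y_0)\le\min\big\{1,\ e^{H(\rho+2\lambda,\rho+\lambda)-H(\rho,\rho+\lambda)}\big\}.
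$$
Bound the right side by the power $\lambda/2$ of the exponential. The Cauchy–Schwarz inequality, (5.1) and (5.2) give
$$
\mathbb E\,Q_{0,0}(X_k>y_0)\le\exp\Big(\tfrac12\int_\rho^{\rho+\lambda}\big(\ell_{z+\lambda}(k,y_0)-\ell_z(k,y_0)\big)dz\Big)\le e^{-ck\lambda^3}\le e^{-c'r^3}.
$$
The other tail is symmetric.

For the second claim take $y_0=\lfloor vk\rfloor$ and $\lambda=k^{-1/3}$. Then $H_1=H(\rho,\rho)-\ell_\rho(k,y_0)$. Splitting the sum at $y_0$, and coupling the increments that have the same law, we get
$$
e^{\lambda H(\rho,\rho)}\le e^{\lambda H(\rho,\rho-\lambda)}+e^{\lambda H(\rho+\lambda,\rho)} .
$$
By (5.2), $\ell_z(k,y_0)-\ell_\rho(k,y_0)=O(k\lambda^2)$ for $|z-\rho|\le\lambda$. Hence (5.1) gives $\mathbb Ee^{\lambda H_1}\le C$. The bound for $H_0$ follows from $H_0\le\mathbb E[H_1\mid\mathcal A]$ and Jensen's inequality. ∎
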